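\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cconv}{\overline{\operatorname{conv}}}

\title[A short proof of property $(T_X)$ for $L_p$-subspaces]
{A Short Proof of Property $(T_X)$ for Subspaces and Quotients of
$L_p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheng's theorem that a Kazhdan group has a
uniform spectral gap on closed subspaces of real $L_p$-spaces when $p$
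is an even integer.  The proof applies the Hilbert-space gap twice,
with no induction on the exponent.  It yields the constant
$\kappa_2/p$, where $\kappa_2$ is a Hilbert Kazhdan constant, and the
order $1/p$ is optimal.  As in Cheng's work, property~$(T_X)$ follows
for all closed subspaces and quotients $X$ of $L_p$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A group has Kazhdan's property~$(T)$ when, in each of its unitary
representations, a vector that is almost fixed lies close to a fixed
vector; see \cite{BHV}.  Property~$(T_X)$, due to Bader, Furman,
Gelander and Monod \cite{BFGM}, is the analogous condition for linear
isometric representations on a Banach space $X$.  Its definition is
given in Section~\ref{sec:preliminaries}.

We work over the real numbers, and $G$ always denotes a locally compact
second countable group.

By \cite[Theorem~A]{BFGM}, a Kazhdan group has property~$(T_X)$ for
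closed subspaces $X$ of $L_p(\mu)$, $1<p<\infty$, unless
$p=4,6,8,\ldots$, and for quotients unless $p$ is conjugate to one of
these numbers.  The argument there extends isometries by Hardin's
theorem \cite{Hardin} and then passes to $L_2$ by the Mazur map.
Hardin's theorem fails at even exponents, and these were left open in
\cite[Question~4.1]{BFGM}.  Cheng \cite[Theorem~1.1]{Cheng} recently
settled them by proving the inequality below with a constant $c_p>0$,
depending only on $p$ and $\kappa_2$, in place of $\kappa_2/p$.  For
$p\ge4$, the constant obtained there is at most $2^{-p/2}\kappa_2$.

Our purpose is to give a simpler proof, which also improves the
constant.

\begin{theorem}\label{thm:main}
Suppose that $G$ has property~$(T)$, with Hilbert Kazhdan pair
$(Q,\kappa_2)$.  Let $p\ge2$ be an even integer, $\mu$ any measure,
$X$ a closed subspace of $L_p(\mu)$, and $\rho:G\to O(X)$ a strongly
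continuous representation.  Then
\begin{equation}\label{eq:main}
 \max_{q\in Q}\|\rho(q)x-x\|_p
 \ge\frac{\kappa_2}{p}\,\dist\bigl(x,X^{\rho(G)}\bigr)
 \qquad(x\in X).
\end{equation}
\end{theorem}

The order $1/p$, familiar from Matou\v{s}ek's $\ell_p$-Poincar\'e
inequalities for expanders \cite{Matousek}, cannot be improved
(Remark~\ref{rem:sharp}).  Together with the results of \cite{BFGM}
for the other exponents, the theorem recovers Cheng's answer to
Question~4.1.

\begin{corollary}[{\cite[Corollary~1.2]{Cheng}}]\label{cor:main}
Let $1<p<\infty$, and let $\mu$ be a $\sigma$-finite measure on a
standard Borel space.  If $G$ has property~$(T)$, then it has
property~$(T_X)$ for all closed subspaces and all quotients $X$ of
$L_p(\mu)$.
\end{corollary}

Here is the idea of the proof.  Write $p=2m$.  We may take a unit
vector $v$ whose orbit has $0$ in its closed convex hull, and we must
show that $v$ is not almost fixed.  Let $f$ be the point of least norm
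in the closed convex hull of the \emph{squares} $(\rho(g)v)^2$ in
$L_m(\mu)$.  The key observation is that $\int f^{m-1}yz\,d\mu$ is an
invariant semi-inner product on $X$.  If $v$ were almost fixed,
property~$(T)$ applied to this product would make $f$ small.  Applied
to the vector $v^m\in L_2(\mu)$, it would make all the squares overlap
with $v^2$, so that $f$ could not be small.

Two ideas come from \cite{Cheng}: the use of the power map
$y\mapsto y^m$, and the search for an invariant weight.  Cheng takes
the weight from the $m$th powers of the orbit.  It only halves the
exponent, which leads to separate arguments for odd and even $m$, a
pointwise inequality to recover lost signs, and a recursion over
weighted spaces.  The weight $f^{m-1}$ reaches exponent $2$ at once
and makes these steps unnecessary.  Its form is reminiscent of Lewis's
change of density \cite{Lewis}, and the use of least-norm points to
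produce invariants goes back to Alaoglu and Birkhoff \cite{AB}.  The
proof of Theorem~\ref{thm:main} relies on no result beyond H\"older's
inequality and the uniform convexity of $L_r(\mu)$, $1<r<\infty$.

Section~\ref{sec:preliminaries} contains the definitions and two
lemmas.  The theorem and the corollary are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Isometric representations and property
\texorpdfstring{$(T_X)$}{(TX)}}

For a Banach space $X$, let $O(X)$ be its group of invertible linear
isometries.  A representation $\rho:G\to O(X)$ is \emph{strongly
continuous} if its orbit maps are continuous in norm.  We write $gx$
for $\rho(g)x$, and $X^{\rho(G)}$ for the subspace of fixed vectors.
The group $G$ has \emph{property~$(T_X)$} if each strongly continuous
$\rho:G\to O(X)$ admits a compact set $K\subseteq G$ and an
$\varepsilon>0$ such that $\diam(K\bar x)\ge\varepsilon$ for all unit
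vectors $\bar x$ of $X/X^{\rho(G)}$ \cite[Definition~1.1]{BFGM}.

A \emph{Hilbert Kazhdan pair} consists of a compact set $Q\subseteq G$
containing the identity $e$ and a number $\kappa_2>0$ such that
\begin{equation}\label{eq:kazhdan}
 \max_{q\in Q}\|\pi(q)\xi-\xi\|
 \ge\kappa_2\dist\bigl(\xi,H^{\pi(G)}\bigr)
\end{equation}
for all Hilbert spaces $H$, all strongly continuous $\pi:G\to O(H)$,
and all $\xi\in H$.  Property~$(T)$ amounts to the existence of such a
pair, and we fix one from now on.  We use it in the following standard
form.

\begin{lemma}\label{lem:hilbert}
Let $\xi$ be a continuous map from $G$ to a Hilbert space such that
$\langle\xi(hg),\xi(hg')\rangle=\langle\xi(g),\xi(g')\rangle$ for all
$g,g',h\in G$.  Then
\[
 \sup_{g\in G}\|\xi(g)-\xi(e)\|
 \le\frac{2}{\kappa_2}\max_{q\in Q}\|\xi(q)-\xi(e)\|.
\]
\end{lemma}

\begin{proof}
Let $H$ be the closed span of $\xi(G)$.  By hypothesis, the assignment
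$\sum a_i\xi(g_i)\mapsto\sum a_i\xi(hg_i)$ preserves norms.  It is
therefore well defined and extends to an operator $\pi(h)\in O(H)$.
The representation $\pi$ has continuous orbit maps on the span of
$\xi(G)$, and hence on $H$.  For every fixed vector $\eta\in H$,
\[
 \|\xi(g)-\xi(e)\|
 \le\|\pi(g)(\xi(e)-\eta)\|+\|\eta-\xi(e)\|
 =2\|\xi(e)-\eta\|.
\]
Take the infimum over $\eta$ and apply \eqref{eq:kazhdan} to $\xi(e)$.
\end{proof}

\subsection{An invariant weight}

Let $p=2m$ with $m\ge2$ an integer, and let $X\subseteq L_p(\mu)$ and
$\rho$ be as in Theorem~\ref{thm:main}.  All integrals are taken with
respect to $\mu$.  For $y_1,\ldots,y_p\in X$, the coefficient of
$t_1\cdots t_p$ in the polynomial $\|\sum t_iy_i\|_p^p$ is
$p!\int y_1\cdots y_p$.  Since $G$ acts by linear isometries,
\begin{equation}\label{eq:moments}
 \int(hy_1)\cdots(hy_p)=\int y_1\cdots y_p
 \qquad(h\in G).
\end{equation}

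Recall that a nonempty closed convex subset $C$ of a uniformly convex
Banach space has a unique point of least norm, and that every
norm-minimizing sequence in $C$ converges to this point.

\begin{lemma}\label{lem:weight}
Let $v\in X$, and let $f$ be the point of least norm of
\[
 C=\cconv\{(gv)^2:g\in G\}\subseteq L_m(\mu).
\]
Then $f\ge0$, and
\begin{equation}\label{eq:weight}
 \int f^{m-1}(hy)(hz)=\int f^{m-1}yz
 \qquad(h\in G,\ y,z\in X).
\end{equation}
\end{lemma}

\begin{proof}
All elements of $C$ are nonnegative.  Choose finite convex
combinations $f_n=\sum_i a_{n,i}(g_{n,i}v)^2$ that converge to $f$.
Fix $h\in G$, and put $\tilde f_n=\sum_i a_{n,i}(hg_{n,i}v)^2\in C$.
Expanding the powers and applying \eqref{eq:moments} to each term
gives
\[
 \int\tilde f_n^{\,m}=\int f_n^m,
 \qquad
 \int\tilde f_n^{\,m-1}(hy)(hz)=\int f_n^{m-1}yz.
\]
By the first identity, $(\tilde f_n)$ is also a norm-minimizing
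sequence in $C$, so it also converges to $f$ in $L_m(\mu)$.
H\"older's inequality now lets us pass to the limit in the second
identity.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The uniform spectral-gap estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=2$ the claim follows from \eqref{eq:kazhdan}, so let
$p=2m\ge4$.  The point $a$ of least norm in $\cconv(Gx)$ is fixed by
$G$, because it is unique.  If $x=a$, there is nothing to prove.
Otherwise put
\[
 v=\frac{x-a}{\|x-a\|_p},
 \qquad
 t=\frac1{\kappa_2}\max_{q\in Q}\|qv-v\|_p.
\]
Then $\|v\|_p=1$ and $0\in\cconv(Gv)$.  Since $qx-x=\|x-a\|_p(qv-v)$
and $\|x-a\|_p\ge\dist(x,X^{\rho(G)})$, it is enough to show that
$t\ge1/p$.  Suppose that $t<1/p$, and let $C$ and $f$ be associated
with $v$ as in Lemma~\ref{lem:weight}.  We bound $\|f\|_m$ from both
sides.

\smallskip
\emph{Upper bound.}
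Define $T:X\to L_2(\mu)$ by $Ty=f^{(m-1)/2}y$.  H\"older's inequality
gives $\|T\|^2\le\|f\|_m^{m-1}$.  By \eqref{eq:weight},
Lemma~\ref{lem:hilbert} applies to $\xi(g)=T(gv)$.  As
$0\in\cconv(Gv)$, we obtain
\[
 \|Tv\|_2\le\sup_{g\in G}\|T(gv)-Tv\|_2\le2t\|T\|.
\]
Again by \eqref{eq:weight}, the continuous linear functional
$u\mapsto\int f^{m-1}u$ on $L_m(\mu)$ takes the value $\|Tv\|_2^2$ at
every $(gv)^2$.  It therefore takes the same value at $f\in C$.  Thus
$\|f\|_m^m=\|Tv\|_2^2\le4t^2\|f\|_m^{m-1}$, and so
\begin{equation}\label{eq:upper}
 \|f\|_m\le4t^2<\frac4{p^2}\le\frac14.
\end{equation}

\smallskip
\emph{Lower bound.}
For unit vectors $y,z\in L_p(\mu)$, the identity
$y^m-z^m=(y-z)\sum_{j=0}^{m-1}y^jz^{m-1-j}$ and H\"older's inequality
give $\|y^m-z^m\|_2\le m\|y-z\|_p$.  By this and \eqref{eq:moments},
Lemma~\ref{lem:hilbert} applies to $\xi(g)=(gv)^m$, and it yields
$\|(gv)^m-v^m\|_2\le2mt<1$ for all $g\in G$.  Both $(gv)^m$ and $v^m$
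are unit vectors of $L_2(\mu)$, so their inner product exceeds $1/2$.
By the Cauchy--Schwarz and H\"older inequalities,
\[
 \frac14
 <\left(\int(gv)^mv^m\right)^2
 \le\left(\int(gv)^2v^{p-2}\right)\left(\int(gv)^{p-2}v^2\right)
 \le\int(gv)^2v^{p-2}.
\]
The functional $u\mapsto\int uv^{p-2}$ has norm $1$ on $L_m(\mu)$, and
we have just shown that it is at least $1/4$ on $C$.  Hence
$\|f\|_m\ge1/4$, contradicting \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:sharp}
For an infinite discrete Kazhdan group $G$, the best constant in
\eqref{eq:main} has order exactly $1/p$.  Indeed, put $N=4|Q|$.  Let
$x(g)=N^{-|g|/p}$ on the subgroup generated by $Q$, where $|g|$ is the
word length with respect to $Q\cup Q^{-1}$, and let $x=0$ elsewhere.
At most $(N/2)^n$ elements have length $n$, so $x\in\ell_p(G)$.  The
left regular representation on $\ell_p(G)$ has no nonzero fixed
vector, and $|qx-x|\le(N^{1/p}-1)x$ pointwise for $q\in Q$.  The best
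constant is therefore at most $N^{1/p}-1$, which is asymptotic to
$(\log N)/p$.
\end{remark}

\subsection{Subspaces and quotients}

As in \cite{Cheng}, the corollary uses two results of Bader, Furman,
Gelander and Monod.
\begin{itemize}
\item[(a)] If $G$ has property~$(T)$, $\mu$ is a $\sigma$-finite
measure on a standard Borel space, and $1<p<\infty$ with
$p\ne4,6,8,\ldots$, then $G$ has property~$(T_X)$ for every closed
subspace $X\subseteq L_p(\mu)$ \cite[Theorem~A(ii)]{BFGM}.
\item[(b)] For a uniformly convex and uniformly smooth Banach space
$B$, properties $(T_B)$ and $(T_{B^*})$ are equivalent
\cite[Corollary~2.12]{BFGM}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Consider first a closed subspace $X$ and a strongly continuous
$\rho:G\to O(X)$.  In view of (a), we may assume that $p$ is even.
Let $x\in X$, $q\in Q$, and $y=qx-x$.  For $b\in X^{\rho(G)}$,
\[
 \frac1n\sum_{k=0}^{n-1}q^k(b-y)=b-\frac{q^nx-x}{n}
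 \longrightarrow b.
\]
Hence $\|b\|_p\le\|b-y\|_p$, and so $\|y\|_p\le2\|b-y\|_p$.  Thus
passing to $X/X^{\rho(G)}$ reduces the norm of $qx-x$ by a factor of
at most $2$.  Since $e\in Q$, Theorem~\ref{thm:main} gives
$\diam(Q\bar x)\ge\kappa_2/(2p)$ for every unit vector $\bar x$ of
$X/X^{\rho(G)}$.  This is property~$(T_X)$.

If $X$ is a quotient of $L_p(\mu)$, then it is uniformly convex and
uniformly smooth, and $X^*$ is isometric to a closed subspace of
$L_{p/(p-1)}(\mu)$.  The first part gives property~$(T_{X^*})$, and
(b) gives property~$(T_X)$.
\end{proof}

\end{document}
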